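\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\hgt}{{\rm ht}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\da}{{A\!\Join^f\!\!J}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\gP}{\mathfrak P}
\newcommand{\gQ}{\mathfrak Q}
\newcommand{\gN}{\mathfrak N}
\newcommand{\gM}{\mathfrak M}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Krull dimension of power series rings over iterated pullbacks of Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

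\begin{abstract}
Let $R$ be a ring of finite dimension $d$ obtained from Noetherian rings by finitely many pullbacks (such as amalgamations and the $D+M$, $A+tB[t]$ and $A+tB\ps{t}$ constructions). We give an exact formula for $\dim(R\ps{X_1,\dots,X_n})$ in terms of Noetherian rings attached to the primes of $R$. The formula holds for all such rings containing $\mathbb Q$, and under an $F$-finiteness condition for the others. Without any such condition, we show that the dimension is at most $(d+1)n+d(d-1)/2$. This bound is sharp, and the possible values of $\dim(R\ps{X})$ are exactly the integers from $d+1$ to $d(d+1)/2+1$.
\end{abstract}

\section{Introduction}

Let $\alpha:A\to C$ and $\beta:B\to C$ be homomorphisms of commutative rings with identity. By a \emph{pullback} of $A$ and $B$ we always mean a ring
$$A\times_C B:=\{(a,b)\in A\times B\mid \alpha(a)=\beta(b)\}$$
with $\beta$ surjective. If $f:A\to B$ is a homomorphism and $J$ is an ideal of $B$, then $A\times_{B/J}B$ is the amalgamated algebra $\da$ of D'Anna, Finocchiaro and Fontana \cite{DFF}. The rings $D+M$, $A+tB[t]$ and $A+tB\ps{t}$ are special cases. Many standard examples in dimension theory are obtained by iterating these constructions, starting from Noetherian rings.

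The dimension of a power series ring over such a ring is much less understood than that of a polynomial ring. Recall that $R$ is an \emph{SFT ring} if each ideal $I$ contains a finitely generated ideal $F$ such that, for some $k$, $a^k\in F$ for all $a\in I$. Arnold \cite{A73} proved that $\dim(R\ps{X})=\infty$ unless $R$ is SFT. Coykendall \cite{C} showed that it can be infinite even for a one-dimensional SFT domain. Tran, Vo and Nguyen \cite{TVN} recently showed that it takes every finite value $\geq2$ over one-dimensional local domains, so no bound in terms of $\dim(R)$ holds in general.

Outside the Noetherian case, exact values are known for a few special classes. They include zero-dimensional rings \cite{CCD}, pseudo-valuation domains and related pullbacks (\cite{G,P}; see also doi:10.1081/AGB-120013207), and Pr\"ufer domains. For an SFT Pr\"ufer domain of dimension $d\geq1$, Arnold \cite{A81,A82} found $\dim(R\ps{X_1,\dots,X_n})=dn+1$. Kang and Park \cite{KP} extended this to mixed polynomial and power series extensions. They thereby answered in the negative the question of Coykendall and Gilmer whether $\dim(R\ps{X})$, when finite, is at most $2\dim(R)+1$.

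In this paper we treat all iterated pullbacks of Noetherian rings, in any number of variables. In Section 2 we characterize these rings intrinsically, up to nil ideals of bounded index, and show that they form a class stable under polynomial and power series extensions (Proposition \ref{class}).

A power series ring over $\da$ is again an amalgamation, so the bounds of \cite[Proposition 4.4 and Theorem 4.9]{DFF} apply to it. The difficulty is that the lower bound depends on a generic fibre of an extension of power series rings. In Section 3 we construct long chains in such fibres (Theorem \ref{generic}).

In Section 4 we obtain the main result (Theorem \ref{main}), which has the form
$$\dim(R\ps{X_1,\dots,X_n})=\max\Big\{\sum_{i=1}^r\big(\omega(P_{i-1},P_i)+n-1\big)+\dim(T_{P_r})+n\Big\}.$$
Here $P_0\subsetneq\dots\subsetneq P_r$ runs over the chains of primes of $R$, $T_P$ is a Noetherian overring of $R/P$, and the weights $\omega$ are heights that involve neither $n$ nor power series. In positive residue characteristic, the equality is proved under an $F$-finiteness condition. Without that condition we obtain upper and lower bounds of the same form. We deduce the sharp bound $(d+1)n+d(d-1)/2$, a power series counterpart of Seidenberg's theorem on the values of $\dim(R[X])$, and explicit formulas for amalgamations.

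\section{Preliminaries}

Following \cite{KP}, a \emph{mixed extension} in $n$ variables is
$$E(R):=R[X_1]\!]\cdots[X_n]\!],$$
where each $[X_i]\!]$ is fixed to be either $[X_i]$ or $\ps{X_i}$. For an ideal $I$ of $R$, let $E(I)$ be the kernel of $E(R)\to E(R/I)$. If $I$ is finitely generated, then $E(I)=IE(R)$.

The functor $E$ preserves injections, surjections, pullbacks, finite homomorphisms, domains and Noetherian rings. (Throughout, ``finite'' means finitely generated as a module.) Moreover $\dim(E(R))\geq\dim(R)+n$, with equality if $R$ is Noetherian. All of this is checked one variable at a time. For standard facts on Noetherian rings we refer to \cite{M}.

\begin{defn}
A \emph{model} of a domain $D$ is a Noetherian overring $T$ of $D$ such that $sT\subseteq D$ for some nonzero $s\in D$. A ring $R$ is \emph{stratified} if it is SFT and $R/P$ has a model for every prime $P$ of $R$.
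\end{defn}

An ideal $I$ is \emph{nil of bounded index} if, for some $k$, $a^k=0$ for all $a\in I$. For $E(R)=R\ps X$, part (2) of the next lemma is in \cite[Theorem 1]{A73}.

\begin{lem}\label{nil}
\begin{enumerate}
\item[\rm(1)] If $I$ is nil of bounded index, then so is $E(I)$.
\item[\rm(2)] If $R$ is SFT and $\gP$ is a prime of $E(R)$, then $E(\gP\cap R)\subseteq\gP$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $a^k=0$ for all $a\in I$, and let $g\in E(I)$. The identity
$$k!\,a_1\cdots a_k=\sum_{S\subseteq\{1,\dots,k\}}(-1)^{k-|S|}\Big(\sum_{i\in S}a_i\Big)^k$$
gives $k!\,g^k=0$. For each prime number $p$, the Frobenius map gives $g^{p^k}\in pE(R)$. Writing $k!$ as a product of primes, we find $l$, depending only on $k$, with $g^l\in k!\,E(R)$. Thus $g^{k+l}=0$.

(2) Set $P:=\gP\cap R$, and choose a finitely generated $F\subseteq P$ with $P/F$ nil of bounded index. By (1), each element of $E(P)$ has a power in $E(F)=FE(R)\subseteq\gP$.
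\end{proof}

Part (2) of the following lemma is a form of \cite[Proposition 2.7]{DFF}.

\begin{lem}\label{cond}
Let $T$ be an overring of a domain $D$, and let $0\neq s\in D$ with $sT\subseteq D$.
\begin{enumerate}
\item[\rm(1)] Contraction is an order isomorphism between the primes of $T$ and of $D$ that do not contain $s$.
\item[\rm(2)] Let $Q$ be a prime of $T$ with $s\notin Q$, and let $Q\cap D\subsetneq P'$ be adjacent primes of $D$. Then some prime $Q'\supsetneq Q$ of $T$ contracts to $P'$.
\item[\rm(3)] If $T$ is Noetherian, then $\hgt(Q\cap D)\geq\hgt(Q)$ for each prime $Q$ of $T$. In particular, $\dim(T)\leq\dim(D)$.
\end{enumerate}
Since $sE(T)\subseteq E(D)$, the same statements hold for $E(D)\subseteq E(T)$.
\end{lem}

\begin{proof}
(1) We have $D[1/s]=T[1/s]$.

(2) Passing to quotients, we may assume that $Q=(0)$ and $\hgt(P')=1$. Since $sT_{D\setminus P'}\subseteq D_{P'}$, the ring $T_{D\setminus P'}$ is not the quotient field of $D$. So it has a nonzero prime. This contracts to a nonzero prime of $D$ inside $P'$, hence to $P'$.

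(3) Let $h:=\hgt(Q)\geq1$. Multiplying $s$ by a nonzero element of $Q\cap D$, we may assume $s\in Q$. Choose a system of parameters $x_1,\dots,x_{h-1},s$ of $T_Q$. There are primes $(0)=Q_0\subsetneq\dots\subsetneq Q_{h-1}\subsetneq QT_Q$ with $x_i\in Q_i$, and then $s\notin Q_{h-1}$. By (1), this chain contracts to a strict chain in $D$.
\end{proof}

\begin{prop}\label{class}
The stratified rings form the smallest class that contains the Noetherian rings and has the following two properties.
\begin{enumerate}
\item[\rm(a)] If $A$ and $B$ are in the class, then so is every pullback $A\times_CB$.
\item[\rm(b)] If $R/I$ is in the class and $I$ is nil of bounded index, then $R$ is in the class.
\end{enumerate}
Quotients, localizations and mixed extensions of stratified rings are stratified.
\end{prop}

\begin{proof}
Noetherian rings are stratified, and (b) is immediate from the definition. For (a), set $R:=A\times_CB$ and $J:=\{0\}\times\Ker(\beta)$, so that $R/J\cong A$. Let $I$ be an ideal of $R$. As $A$ and $B$ are SFT, there are a finitely generated $F\subseteq I$ and an integer $k$ such that, for all $x\in I$, we have $x^k\in F+J$ and $x^kB\subseteq FB$. Since $J$ is a $B$-module, $x^kJ\subseteq FJ$, and hence $x^{2k}\in F$. Thus $R$ is SFT.

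Let $P$ be a prime of $R$. If $P\supseteq J$, then $R/P$ is a quotient of $A$. Otherwise $P$ is the contraction of a prime $Q\nsupseteq\Ker(\beta)$ of $B$ \cite[Theorem 1.4]{F}. Then $R/P$ and $B/Q$ share a nonzero ideal, so a model of $B/Q$ is a model of $R/P$. This proves (a).

Conversely, let $\mathcal C$ be the smallest class in the statement, and suppose that some stratified ring $R$ is not in $\mathcal C$. Since $R$ is SFT, it satisfies the ascending chain condition on radical ideals, and $\sqrt I/I$ is nil of bounded index for every ideal $I$. So there is a radical ideal $I$ maximal with $R/I\notin\mathcal C$.

If $I$ is not prime, then $I=I_1\cap I_2$ for two larger radical ideals, and $R/I$ is a pullback of $R/I_1$ and $R/I_2$. If $I$ is prime, let $T$ be a model of $D:=R/I$, with $0\neq sT\subseteq D$. Then $D/sT\in\mathcal C$ by maximality and (b), and $D=(D/sT)\times_{T/sT}T$. In both cases $R/I\in\mathcal C$, a contradiction.

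The assertion on quotients follows from the definition. Localizations and mixed extensions preserve Noetherian rings, pullbacks and nil ideals of bounded index (Lemma \ref{nil}), which gives the other two assertions.
\end{proof}

In particular, $R[X]$ and $R\ps X$ are SFT if $R$ is stratified. Both conclusions fail for arbitrary SFT rings \cite{TTVN,C}.

\section{Generic fibre of the extension $E(A)\subseteq E(B)$}

\emph{From now on, $E$ is a mixed extension in $n\geq1$ variables, at least one of which is a power series variable.} A ring of prime characteristic is \emph{$F$-finite} if its Frobenius map is finite.

\begin{defn}
Let $A\subseteq B$ be Noetherian domains. A prime $N$ of $B$ is \emph{wild} (over $A$) if $B/N$ is not finite over $A$.

If $A$ has characteristic $p>0$, we call $N$ \emph{strongly wild} if, for every $q=p^a$ with $a\geq0$, the $A$-subalgebra of $B/N$ generated by the $q$-th powers is not finite over $A$. If $A$ has characteristic $0$, \emph{strongly wild} just means wild.

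Let $\tau(A,B)$ and $\tau^*(A,B)$ be the suprema of the heights of the wild and of the strongly wild primes, respectively, where $\sup\emptyset:=-\infty$.
\end{defn}

\begin{rem}\label{Ffin}
If $A$ is $F$-finite, then wild primes are strongly wild. Indeed, let $\bar A$ be the image of $A$ in $C:=B/N$. If $\bar A[C^q]$ is finite over $\bar A$, then it is finite over the Noetherian ring $\bar A^q$. So is its submodule $C^q$, and hence $C$ is finite over $\bar A$.
\end{rem}

We first bound the heights of the wild primes of $E(B)$.

\begin{prop}\label{wild}
Let $A\subseteq B$ be Noetherian domains and let $\gN$ be a prime of $E(B)$ that is wild over $E(A)$. Then $\hgt(\gN)\leq\tau(A,B)+n$. If equality holds, then $\gN$ contains every power series variable.
\end{prop}

\begin{proof}
Consider one variable $X$. If $\gN$ is a wild prime of $B[X]$, then $N:=\gN\cap B$ is wild and $\hgt(\gN)\leq\hgt(N)+1$.

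Let $\gN$ be a wild prime of $B\ps X$. Since $A\ps X$ is $X$-adically complete and $B\ps X/\gN$ is $X$-adically separated, $B\ps X/(\gN,X)$ is not finite over $A$ \cite[Theorem 8.4]{M}. A prime filtration of this quotient of $B$ yields a wild prime $N$ of $B$ with $\gN\subseteq(N,X)$. Thus $\hgt(\gN)\leq\hgt(N)+1$, and equality forces $\gN=(N,X)$.

In both cases, equality implies $N\subseteq\gN$. The proposition follows by removing the variables one at a time.
\end{proof}

For the opposite direction we need to choose elements of a non-finite extension that escape a sequence of finite modules, even after multiplication by an unknown constant.

\begin{lem}\label{rule}
Let $A\subseteq C$ be domains, with $A$ Noetherian and $C$ not finite over $A$. Let $L$ be the quotient field of $C$, and let $\Gamma$ be a multiplicatively closed set that generates $C$ as an $A$-module.

Then there is a rule assigning an element $c_j\in\Gamma$ to each finite sequence $M_1,\dots,M_j$ of finite $A$-submodules of $L$, with the following property. For every infinite sequence $M_1,M_2,\dots$ and every nonzero $\delta\in L$, we have $\delta c_j\notin M_j$ for some $j$.
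\end{lem}

\begin{proof}
Let $K$ be the quotient field of $A$, so that $L=K(\Gamma)$. Three cases are possible.

(1) Some $c\in\Gamma$ is transcendental over $K$. There is a real valuation $v$ of $L$, trivial on $K$, with $v(c)=-1$. It is bounded below on $M_j$. Let $c_j$ be a power of $c$ such that $v(c_j)+j<v(x)$ for all $x\in M_j$. Then $\delta c_j\notin M_j$ for $j\geq v(\delta)$.

(2) $L$ is algebraic of infinite degree over $K$. The field
$$K_j:=K(M_1,\dots,M_j,c_1,\dots,c_{j-1})$$
is finite over $K$, so we can choose $c_j\in\Gamma\setminus K_j$. If $\delta c_1\in M_1$, then $\delta\in K_2$, and so $\delta c_2\notin M_2$.

(3) $L$ is finite over $K$. Choose a finite $A$-subalgebra $A'\subseteq C$ with quotient field $L$. Choose $\gamma_1,\gamma_2,\ldots\in\Gamma$ so that the modules $C_i:=A'\gamma_1+\dots+A'\gamma_i$ increase strictly, and let $C_\infty$ be their union. Given $M_j$, take $0\neq s_j\in A'$ with $s_jM_j\subseteq A'$. The $A'$-module $s_jC_\infty$ is not finite, so we can choose $c_j$ among the $\gamma_i$ with $s_jc_j\notin C_j$.

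Write $\delta=a/b$ with $a,b\in A'$. The finite $A'$-module $C_\infty\cap a^{-1}A'$ lies in some $C_i$. If $\delta c_j\in M_j$, then $as_jc_j\in A'$, so $s_jc_j\in C_i$. This is impossible for $j\geq i$.
\end{proof}

\begin{thm}\label{generic}
Let $A\subseteq B$ be Noetherian domains and let $N$ be a strongly wild prime of $B$. Then $E(B)$ has a prime $\gN$ such that
$$\gN\cap E(A)=(0)\quad\mbox{and}\quad\hgt(\gN)\geq\hgt(N)+n-1.$$
\end{thm}

\begin{proof}
Set $\Lambda:=E(A)$ and $C:=B/N$, and let $\bar A$ be the image of $A$ in $C$. Let $\gM$ be the kernel of the map $E(B)\to C$ given by the constant term. Then $\hgt(\gM)\geq\hgt(N)+n$. It is enough to prove the following claim and to apply it repeatedly, starting from $(0)$.

\smallskip
\noindent\emph{Claim. Let $\gN\subseteq\gM$ be a prime with $\gN\cap\Lambda=(0)$ and $m:=\hgt(\gM/\gN)\geq2$. Then there is a prime $\gN'$ with $\gN\subsetneq\gN'\subseteq\gM$, $\gN'\cap\Lambda=(0)$ and $\hgt(\gM/\gN')\geq m-1$.}

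\smallskip
\emph{Step 1: a normal local ring.} Set $S:=E(B)/\gN$. Divide the completion of $S_\gM$ by a minimal prime of coheight $m$, and let $(\cO,\gm,\kappa)$ be the normalization of the quotient. It is a complete normal Noetherian local domain of dimension $m$. We have $\Lambda\subseteq S\subseteq\cO$ and $C\subseteq\kappa$, and $\gM\cO$ is $\gm$-primary.

Let $X$ be a power series variable. Set $w:=pX$ if $A$ has characteristic $0$ and $C$ has characteristic $p>0$, and set $w:=X$ otherwise. Then $w$ is a nonzero element of $\Lambda\cap\gm$. Since $m\geq2$, prime avoidance gives $u\in\gM$ outside all minimal primes of $w\cO$. By normality $w\cO$ has no embedded primes. Hence, for each $y\in u+w\cO$, the elements $w,y$ form a regular sequence of $\cO$, in either order.

\smallskip
\emph{Step 2: construction of a series.} We will choose $b_1,b_2,\ldots\in B$ recursively and set
$$f_j:=u+\sum_{1\leq i<j}b_iw^i,\qquad f:=u+\sum_{i\geq1}b_iw^i.$$
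The last sum lies in $B\ps X\subseteq E(B)$, and $f\in\gM$. Set $\ga_0:=\cO$ and, for $k\geq1$,
$$\ga_k:=f\cO+\gm^k=f_k\cO+\gm^k,\qquad V_k:=\ga_{k-1}/\ga_k.$$
The $\kappa$-vector space $V_k$ depends only on $b_1,\dots,b_{k-1}$.

For $e\geq1$, set $q(e):=1$ if $A$ has characteristic $0$. If $A$ has characteristic $p>0$, let $q(e)$ be the largest power of $p$ dividing $e$. Let $\Gamma_e$ be the set of $q(e)$-th powers in $C$, and let $L_e\subseteq\kappa$ be the quotient field of $\bar A[\Gamma_e]$. Since $N$ is strongly wild, Lemma \ref{rule} provides a rule for $\bar A\subseteq\bar A[\Gamma_e]$ with values in $\Gamma_e$. As soon as $V_k$ is determined, fix for each $e$ a basis of $V_k$ over $L_e$ (possibly infinite).

Partition the positive integers into infinite sets $I_{e,k}$, for $e,k\geq1$. Suppose that $b_1,\dots,b_{j-1}$ have been chosen, that $j\in I_{e,k}$, and write $q:=q(e)$. If $j<k$, set $b_j:=0$.

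If $j\geq k$, the ideal $\gb_j:=(f_j,w^j)\cO$ is contained in $\ga_k$ and is generated by a regular sequence. So $\gb_j^e/\gb_j^{e+1}$ is free over $\cO/\gb_j$, with basis $f_j^{e-i}w^{ji}$, $0\leq i\leq e$ \cite[Theorem 16.2]{M}. Taking the coefficient of $f_j^{e-q}w^{jq}$ defines an $\cO$-linear map
$$\varphi_j:\gb_j^e\longrightarrow\cO/\ga_k.$$
Since $\Lambda$ is Noetherian,
$$W_j:=\varphi_j(\Lambda\cap\gb_j^e)\cap V_k$$
is a finite $\Lambda$-module, and $\Lambda$ acts on it through $\bar A$. Therefore the coordinates of the elements of $W_j$, in the fixed basis of $V_k$ over $L_e$, generate a finite $\bar A$-submodule $M_j$ of $L_e$. Note that $M_j$ does not depend on $b_j$.

Apply the rule to the sequence of the $M_i$ with $i\in I_{e,k}$ and $k\leq i\leq j$. Choose $b_j\in B$ so that $\bar b_j^{\,q}$ is the resulting element of $\Gamma_e$.

\smallskip
\emph{Step 3: $f\cO\cap\Lambda=(0)$.} Suppose that $0\neq g\in f\cO\cap\Lambda$. By Krull's intersection theorem, $g=f^eh$ with $e\geq1$ and $h\in\cO\setminus f\cO$. Let $q:=q(e)$.

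The integer $\binom eq$ is a nonzerodivisor on $\cO/f\cO$. Indeed, it is a unit of $\cO$ if $A$ and $C$ have the same characteristic. Otherwise it is a unit times a power of $p$, and $p$ divides $w$. Hence $\binom eqh\notin f\cO=\bigcap_k\ga_k$, and there is $k\geq1$ with $\binom eqh\in\ga_{k-1}\setminus\ga_k$. Let $z\in V_k$ be the class of this element, and let $\delta\in L_e$ be a nonzero coordinate of $z$.

For $j\in I_{e,k}$ with $j\geq k$, write $f=f_j+\gamma w^j$ with $\gamma\in b_j+w\cO$. Then $g=(f_j+\gamma w^j)^eh$ belongs to $\Lambda\cap\gb_j^e$, and
$$\varphi_j(g)=\gamma^qz=\bar b_j^{\,q}z.$$
Thus $\delta\,\bar b_j^{\,q}\in M_j$ for all these $j$, contradicting Lemma \ref{rule}.

\smallskip
\emph{Step 4: conclusion.} By Step 3, some minimal prime $\gp$ of $f\cO$ satisfies $\gp\cap\Lambda=(0)$. It has height one, so $\dim(\cO/\gp)=m-1$ because $\cO$ is a catenarian local domain. Let $\gN'$ be the contraction of $\gp$ to $E(B)$. Then $\gN\subseteq\gN'\subseteq\gM$, $f\in\gN'\setminus\gN$ and $\gN'\cap\Lambda=(0)$. Since $\gM\cO$ is $\gm$-primary, \cite[Theorem 15.1]{M} gives $\hgt(\gM/\gN')\geq\dim(\cO/\gp)=m-1$.
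\end{proof}

\begin{rem}
Choosing coefficients successively so as to exclude analytic relations is a classical way to construct analytically independent series (see, e.g., \cite{Ab}). Special cases of Theorem \ref{generic} are known. Primes of this kind underlie the computations in \cite{A81,KP}. The case $A=K$, $B=K\ps{Y_1,\dots,Y_m}$, with $K$ a field, is covered by Heinzer, Rotthaus and Wiegand \cite[Section 7]{HRW}. Dumitrescu \cite[Proposition 8]{D} treats $A\ps X\subseteq A[1/a]\ps X$ when $A$ contains a field.
\end{rem}

\section{Krull dimension of $E(R)$}

Let $R$ be a stratified ring of finite dimension $d$, and fix a model $T_P$ of $R/P$ for each prime $P$ of $R$. Let $P\subseteq P'$ be primes of $R$, and let $Q$ be a prime of $T_P$ lying over $P'/P$. The quotient field of $T_P/Q$ contains that of $R/P'$, so we may form inside it the compositum
$$B_Q:=(T_P/Q)\,T_{P'}.$$
If $0\neq sT_{P'}\subseteq R/P'$, then $sB_Q\subseteq T_P/Q$. Hence $B_Q$ is a Noetherian domain, finite over $T_P/Q$. For $P\subsetneq P'$, set
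$$\omega(P,P'):=\sup\{\hgt(Q)+\tau(T_{P'},B_Q)\mid Q\mbox{ is a prime of }T_P\mbox{ over }P'/P\}.$$
This may be $-\infty$. Since $\dim(B_Q)=\dim(T_P/Q)$, Lemma \ref{cond}(3) gives
\begin{equation}\label{bound}
\omega(P,P')\leq\dim(T_P)\leq\dim(R/P).
\end{equation}
Finally, set
\begin{equation}\label{lambda}
\lambda_n(R):=\max\Big\{\sum_{i=1}^r\big(\omega(P_{i-1},P_i)+n-1\big)+\dim(T_{P_r})+n\Big\},
\end{equation}
where the maximum is over all $r\geq0$ and all chains $P_0\subsetneq\dots\subsetneq P_r$ of primes of $R$. Define $\omega^*$ and $\lambda_n^*(R)$ in the same way, with $\tau^*$ in place of $\tau$.

We say that $R$ satisfies (F) if the $T_P$ of positive characteristic are $F$-finite. This is vacuous if $\mathbb Q\subseteq R$. By the proof of Proposition \ref{class}, it also holds for iterated pullbacks of algebras essentially of finite type over $\mathbb Z$, over a perfect field, or over a complete Noetherian local ring with perfect residue field.

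\begin{thm}\label{main}
Let $R$ be a stratified ring of finite dimension, and let $E$ be a mixed extension in $n$ variables with at least one power series variable. Then
$$\lambda_n^*(R)\leq\dim(E(R))\leq\lambda_n(R).$$
If $R$ satisfies {\rm(F)}, then
$$\dim(E(R))=\dim(R\ps{X_1,\dots,X_n})=\lambda_n(R).$$
\end{thm}

\begin{proof}
Under (F) we have $\lambda_n^*(R)=\lambda_n(R)$ by Remark \ref{Ffin}, so it suffices to prove the inequalities.

\smallskip
\emph{Lower bound.} Let $P\subsetneq P'$, let $Q$ be a prime of $T_P$ over $P'/P$, and let $N$ be a prime of $B_Q$ that is strongly wild over $T_{P'}$. By Theorem \ref{generic}, $E(B_Q)$ has a prime $\gN$ of height at least $\hgt(N)+n-1$ with $\gN\cap E(T_{P'})=(0)$. Let $\gQ$ be its contraction to $E(T_P)$. Since $E(B_Q)$ is finite over $E(T_P)/E(Q)$, we have
$$\hgt(\gQ)\geq\hgt(Q)+\hgt(N)+n-1.$$
The contraction of $\gQ$ to $E(R)$ is $E(P')$. Lemma \ref{cond}(3), applied to $E(R/P)\subseteq E(T_P)$, therefore gives
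$$\hgt\big(E(P')/E(P)\big)\geq\omega^*(P,P')+n-1.$$
Now add these inequalities along a chain $P_0\subsetneq\dots\subsetneq P_r$, and use
$$\dim(E(R/P_r))\geq\dim(R/P_r)+n\geq\dim(T_{P_r})+n.$$

\emph{Upper bound.} By Lemmas \ref{nil}(2) and \ref{cond}(1), a chain of primes of $E(R)$ lying over a single prime $P$ lifts to $E(T_P)$, and so has length at most $d+n$. Hence $\dim(E(R))$ is finite.

Let $\mu(P)$ be the maximum in (\ref{lambda}) over the chains with $P_0=P$. We show, by induction on $\dim(R/P)$, that every chain $\gP_0\subsetneq\dots\subsetneq\gP_\ell$ of primes of $E(R)$ with $\gP_0\cap R=P$ has $\ell\leq\mu(P)$. We may assume that the chain is saturated.

The prime $\gP_0$ lifts to $E(T_P)$. Let $k$ be the largest index for which $\gP_0\subsetneq\dots\subsetneq\gP_k$ lifts to a chain $\gQ_0\subsetneq\dots\subsetneq\gQ_k$ of $E(T_P)$. If $k=\ell$, then $\ell\leq\dim(T_P)+n\leq\mu(P)$.

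Assume $k<\ell$, and set $Q:=\gQ_k\cap T_P$ and $P':=\gP_k\cap R$. By going-up, there is a prime $\gN$ of $E(B_Q)$ over $\gQ_k/E(Q)$ with $\hgt(\gN)\geq\hgt(\gQ_k/E(Q))$. Since $E(Q)=QE(T_P)$, \cite[Theorem 15.1]{M} gives
\begin{equation}\label{k}
k\leq\hgt(\gQ_k)\leq\hgt(Q)+\hgt(\gN).
\end{equation}

We claim that $\gN$ is wild over $E(T_{P'})$. The prime $\gp:=\gN\cap E(T_{P'})$ contracts to $\gP_k$ and contains no nonzero element of $R/P'$. By Lemma \ref{cond}(2), some prime $\gp'\supsetneq\gp$ of $E(T_{P'})$ contracts to $\gP_{k+1}$. If $E(B_Q)/\gN$ were finite over $E(T_{P'})$, going-up would give a prime $\gN'\supsetneq\gN$ over $\gp'$. Its contraction to $E(T_P)$ would contain $\gQ_k$ and lie over $\gP_{k+1}$, contrary to the choice of $k$. This proves the claim.

In particular $P'\neq P$, for otherwise $Q=(0)$ and $B_Q=T_{P'}$. By Proposition \ref{wild}, $\hgt(\gN)\leq\tau(T_{P'},B_Q)+n$. Two cases are possible.

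(1) The inequality is strict. Then $k\leq\omega(P,P')+n-1$ by (\ref{k}), and $\ell-k\leq\mu(P')$ by induction.

(2) Equality holds. Then $k\leq\omega(P,P')+n$. Moreover $\gN$, and hence $\gP_k$, contains a variable. So $E(P')\subsetneq\gP_k$, and induction gives $\ell-k+1\leq\mu(P')$.

In both cases $\ell\leq\omega(P,P')+n-1+\mu(P')\leq\mu(P)$.
\end{proof}

The first consequence does not require (F).

\begin{cor}\label{sharp}
Let $R$ be a ring of finite dimension $d$ such that $R/P$ has a model for each prime $P$. Then $\dim(E(R))$ is finite if and only if $R$ is SFT. In that case
$$d+n\leq\dim(E(R))\leq(d+1)n+\frac{d(d-1)}2.$$
\end{cor}

\begin{proof}
If $R$ is not SFT, then the quotient $R\ps X$ of $E(R)$ has infinite dimension \cite[Theorem 1]{A73}. Otherwise $R$ is stratified. In (\ref{lambda}) we have $r\leq d$ and $\dim(R/P_i)\leq d-i$. Thus (\ref{bound}) gives
$$\lambda_n(R)\leq\sum_{i=0}^d(d-i)+d(n-1)+n=(d+1)n+\frac{d(d-1)}2.$$
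\end{proof}

Next we determine when the Noetherian formula survives. Recall that the valuative dimension of a ring $S$ is $\lim_m(\dim(S[Y_1,\dots,Y_m])-m)$, and that a finite-dimensional ring $S$ is a \emph{Jaffard ring} if this equals $\dim(S)$.

\begin{cor}
Let $R$ be a stratified ring of finite dimension $d$ satisfying {\rm(F)}. Then $n\mapsto\dim(R\ps{X_1,\dots,X_n})$ is convex for $n\geq1$, and is eventually linear with slope at most $d+1$. Moreover, exactly one of the following holds.
\begin{enumerate}
\item[\rm(i)] All the weights $\omega(P,P')$ are $-\infty$. Then $\dim(E(R))=d+n$ for every $E$, and $R\ps X$ is a Jaffard ring.
\item[\rm(ii)] Some weight is finite. Then $\dim(E(R))\geq2n$ for every $E$, and $R\ps X$ has infinite valuative dimension.
\end{enumerate}
\end{cor}

\begin{proof}
Grouping the chains in (\ref{lambda}) by their length $r\leq d$ expresses $\lambda_n(R)$ as the maximum of finitely many linear functions of $n$, of slopes $r+1$. In case (i) only $r=0$ contributes, so $\lambda_n(R)\leq d+n$. A finite weight is at least $1$, because the primes $Q$ that define it are nonzero. So in case (ii) a chain with $r=1$ contributes at least $2n$. For the valuative dimension, take $E(R)=R\ps X[Y_1,\dots,Y_m]$.
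\end{proof}

For a single amalgamation of Noetherian rings, the formula becomes the following.

\begin{cor}\label{amalg}
Let $A$ and $B$ be finite-dimensional Noetherian rings satisfying {\rm(F)}.
\begin{enumerate}
\item[\rm(1)] Let $f:A\to B$ be a homomorphism and $J$ an ideal of $B$. Then $\dim(E(\da))$ is the largest of the numbers $\dim(A)+n$, $\dim(B/H)+n$ and
$$\hgt(Q/H)+\hgt(N/Q)+\dim(A/f^{-1}(Q))+2n-1.$$
Here $H$ runs over the minimal primes of $B$ not containing $J$, and $Q\subseteq N$ run over the primes of $B$ containing $H+J$ such that $B/N$ is not finite over $A$.
\item[\rm(2)] If $A\subseteq B$ are domains and $R$ is $A+tB[t]$ or $A+tB\ps t$, then
$$\dim(E(R))=\max\{\dim(B)+n+1,\ \dim(A)+\tau(A,B)+2n\}.$$
\end{enumerate}
\end{cor}

\begin{proof}
(1) By \cite[Proposition 2.6]{DFF}, a prime of $\da$ comes either from a prime $P$ of $A$ or from a prime $H\nsupseteq J$ of $B$. Take $A/P$ and $B/H$, respectively, as models. A prime of the first type is never contained in one of the second type. For two primes of the same type, each compositum $B_Q$ equals the model at the larger prime, so the weight is $-\infty$.

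Thus only chains with $r\leq1$ contribute, and a chain with $r=1$ goes from some $H$ to some $P$. The primes of $B/H$ over the latter are the $Q/H$ with $Q\supseteq H+J$ and $f^{-1}(Q)=P$, and the compositum is $B/Q$. Finally, shrinking $H$ does not decrease any term.

(2) Apply (1) to the inclusion of $A$ in $B':=B[t]$ or $B':=B\ps t$, with $J:=tB'$ and $H=(0)$. In terms of primes $Q\subseteq N$ of $B$, the third number is
$$\hgt(Q)+\hgt(N/Q)+\dim(A/(Q\cap A))+2n,$$
which is largest for $Q=(0)$. The term $\dim(A)+n$ can be omitted, since either $\tau(A,B)\geq0$ or $B$ is finite over $A$.
\end{proof}

\begin{rem}
(a) Let $R$ be a semilocal SFT Pr\"ufer domain of finite dimension $d\geq1$. If $P$ is not maximal, the intersection of the localizations of $R/P$ at its height one primes is a semilocal principal ideal domain. It is a model, since any element lying in all those primes multiplies it into $R/P$. Then $\omega(P,P')=\omega^*(P,P')=1$ if $P\subsetneq P'$ are adjacent and $P'$ is not maximal, and all other weights are $-\infty$. Theorem \ref{main} gives $\dim(E(R))=dn+1$. This recovers the semilocal case of the theorems of Arnold \cite{A82} and of Kang and Park \cite{KP}.

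(b) Condition (F) cannot be omitted from the equality in Theorem \ref{main}. Let $k\subseteq K$ be an infinite field extension of characteristic $p$ with $K^p\subseteq k$, and set $R:=k+tK\ps t$. Then $E(K\ps t)$ is integral over $E(R)$, so $\dim(E(R))=n+1=\lambda_n^*(R)$, whereas $\lambda_n(R)=2n$. We do not determine $\dim(E(R))$ in general when the two bounds differ.
\end{rem}

The last example shows that the bounds of Corollary \ref{sharp} are sharp for all $d$ and $n$.

\begin{ex}\label{tower}
Let $\Sigma\subseteq\{1,\dots,d\}$. Choose algebraic extensions $k_0\subseteq\dots\subseteq k_d$ of $\mathbb Q$ such that $[k_i:k_{i-1}]=\infty$ for $i\in\Sigma$, and $k_i=k_{i-1}$ otherwise. Set $T_i:=k_i[t_1,\dots,t_i]$, $R_0:=k_0$ and $R_i:=R_{i-1}+t_iT_i$. Then
$$R:=R_d=k_0+t_1k_1[t_1]+t_2k_2[t_1,t_2]+\dots+t_dk_d[t_1,\dots,t_d]$$
is an iterated amalgamation of Noetherian rings. It is integral over $k_0[t_1,\dots,t_d]$, so $\dim(R)=d$. We claim that
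\begin{equation}\label{value}
\dim(E(R))=d+n+\sum_{\sigma\in\Sigma}(\sigma+n-2).
\end{equation}

Setting $t_{i+1}=\dots=t_d=0$ maps $R$ onto $R_i\subseteq T_i$. Each prime $P$ of $R$ is, for a unique $i$ which we call its \emph{level}, the contraction of a unique prime $H$ of $T_i$ with $t_i\notin H$ (no condition if $i=0$). We take $T_P:=T_i/H$.

Let $P\subsetneq P'$ have levels $i\geq j$. A prime $Q$ of $T_P$ over $P'/P$ contains $t_{j+1},\dots,t_i$. So $T_P/Q$ is a quotient of $k_i[t_1,\dots,t_j]$, in which the image of $T_j$ is $T_{P'}$. Hence $B_Q=T_P/Q$, and $\omega(P,P')=-\infty$ unless $j<\sigma\leq i$ for some $\sigma\in\Sigma$. When such a $\sigma$ exists, $\omega(P,P')\leq i$ by (\ref{bound}). Equality holds if $P$ and $P'$ come from the zero ideals of $T_i$ and $T_j$: take $Q=(t_{j+1},\dots,t_i)$ and the wild prime $(t_1,\dots,t_j)$ of $B_Q$.

Consequently, a chain that contributes to (\ref{lambda}) has levels $i_0>\dots>i_r$, with $i_s<\sigma_s\leq i_{s-1}$ for distinct $\sigma_1,\dots,\sigma_r\in\Sigma$. Its contribution is at most
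$$i_0+n+\sum_{s=1}^r(i_s+n-1)\leq d+n+\sum_{\sigma\in\Sigma}(\sigma+n-2).$$
Equality is attained by the primes coming from the zero ideals of $T_d$ and of the $T_{\sigma-1}$, $\sigma\in\Sigma$. This proves (\ref{value}). The choices $\Sigma=\emptyset$ and $\Sigma=\{1,\dots,d\}$ give the two bounds of Corollary \ref{sharp}.
\end{ex}

Seidenberg \cite{S} showed that, for rings of dimension $d$, the values of $\dim(R[X])$ are the integers from $d+1$ to $2d+1$. For power series over stratified rings the answer is quadratic.

\begin{cor}
There is a stratified ring $R$ with $\dim(R)=d$ and $\dim(R\ps X)=m$ if and only if
$$d+1\leq m\leq\frac{d(d+1)}2+1.$$
Each such value is attained by a domain between $\mathbb Q[t_1,\dots,t_d]$ and $\overline{\mathbb Q}[t_1,\dots,t_d]$. In particular, the Coykendall--Gilmer inequality $\dim(R\ps X)\leq2d+1$ holds for all stratified rings of dimension $d$ if and only if $d\leq3$.
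\end{cor}

\begin{proof}
Take $n=1$ in Corollary \ref{sharp} and in (\ref{value}). Every integer from $0$ to $d(d-1)/2$ is the sum of a subset of $\{0,1,\dots,d-1\}$.
\end{proof}

\end{document}
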